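\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the vanishing of $\Omega$-integrals and bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
ELSV-type formulae involve integrals of Chiodo's classes $\Omega^{(r,s)}$ against $\prod_i(1-\mu_i\psi_i/r)^{-1}$. Johnson--Pandharipande--Tseng and Borot--Karev--Lewa\'nski gave sufficient conditions for these integrals to vanish in the presence of additional marked points. We show that the vanishing is governed by a bin packing problem. For all $r$ and all $s\geq 0$, if this problem has no solution then the integrand vanishes in the Chow groups below an explicit dimension. For $s\in\{0,1,r\}$, and for $s=-1$ with non-zero additional indices, we prove that the integrals are nonnegative and determine in every genus exactly which ones vanish. For $s\in\{0,1\}$ and $|\mu|\geq2$ the bound in the Chow groups is always attained. It follows that deciding whether an $\Omega$-integral is non-zero is NP-complete.
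\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: Hurwitz theory and vanishing of $\Omega$-integrals}

Chiodo's classes $\Omega^{(r,s)}_{g;a_1,\ldots,a_n}$ are tautological classes on $\MM_{g,n}$ built from $r$-th roots of the $s$-th power of the log-canonical bundle \cite{Chi}. Their integrals against $\prod_i(1-\mu_i\psi_i/r)^{-1}$ count branched covers of $\mathbb{P}^1$. This is the ELSV formula for $r=s=1$ \cite{ELSV}, the formula of Johnson--Pandharipande--Tseng for $r=s$ \cite{JPT}, and Zvonkine's formula when $s$ divides $r$ \cite{DKPS}.

When some marked points carry no $\psi$-class, these integrals often vanish. Two sufficient conditions for $r=s$ were discovered in \cite{JPT}. By deforming spectral curves, Borot, Karev and Lewa\'nski, first with Do and Moskovsky \cite{BDKLM} and then in \cite{BKL}, obtained linear relations between $\Omega$-integrals, which reduce to a single term under a boundedness assumption. In \cite[Section 6]{BKL} they ask for a version of the theorem of \cite{JPT} for general $s$. They also report experiments that conditions of the known type cannot explain: two tuples of indices may have the same sum and the same largest sum of two entries, while only one of them gives zero. As far as we know, no necessary and sufficient condition has been available, even for $r=s$.

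\subsection{Main results}

Throughout, $r\geq1$, $s\in\ZZ$, $g\geq0$, $n\geq1$ and $k\geq0$, with $2g-2+n+k>0$. For $\mu\in\ZZ_{>0}^n$ and $b\in\{1,\ldots,r\}^k$ we consider
\[
\cA_g^{(r,s)}(\mu;b)=\frac{\Omega^{(r,s)}_{g;-\overline{\mu},b}}{\prod_{i=1}^n\big(1-\frac{\mu_i}{r}\psi_i\big)},
\qquad
I_g^{(r,s)}(\mu;b)=\int_{\MM_{g,n+k}}\cA_g^{(r,s)}(\mu;b),
\]
with the notation of Section~\ref{sec:not}. We set
\begin{equation}\label{eq:K}
\tau_j=r+s-b_j,\qquad K=\frac{|\mu|+(2g-2+n)s+|\tau|}{r}.
\end{equation}
The roots defining the class exist if and only if $K$ is an integer, which we always assume. We think of the $j$-th additional point as an item of size $\tau_j$, and of $K$ as a number of bins.

\begin{definition}\label{def:pack}
A tuple $(c_1,\ldots,c_k)$ \emph{fits in $m$ bins of capacity $C$} if $m\geq0$ and $\{1,\ldots,k\}$ can be split into $m$ possibly empty subsets $B$, each with $c(B):=\sum_{j\in B}c_j\leq C$.

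For $s\geq0$, a \emph{packing} is a finite family of pairs $(B,h)$, where the possibly empty sets $B$ form a partition of $\{1,\ldots,k\}$, the widths $h$ are positive integers with sum $K$, and $\tau(B)<rh+s$ for each pair. Its \emph{overflow} is $\sum(h-1)$. We call $\delta$ the least overflow of a packing.
\end{definition}

The single pair $(\{1,\ldots,k\},K)$ is a packing, so $0\leq\delta\leq K-1$. We have $\delta=0$ exactly when $\tau$ fits in $K$ bins of capacity $r+s-1$. Our first result generalises the vanishing theorem of \cite{JPT}, with no divisibility or boundedness assumption.

\begin{main}[Section~\ref{sec:sections}]\label{th:A}
If $s\geq0$, the component of $\cA_g^{(r,s)}(\mu;b)$ in the Chow group $A_j(\MM_{g,n+k})$ vanishes for every $j<\delta$. In particular, $I_g^{(r,s)}(\mu;b)=0$ unless $\tau$ fits in $K$ bins of capacity $r+s-1$. The last statement also holds for $-r<s<0$, provided all $\tau_j$ are nonnegative.
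\end{main}

Our main result is an exact criterion in three cases: the Hurwitz--Hodge classes $\Omega^{(r,0)}=\Omega^{(r,r)}$, the $r$-spin classes $\Omega^{(r,1)}$, and the negative spin classes $\Omega^{(r,-1)}$.

\begin{main}[Sections~\ref{sec:div}--\ref{sec:neg}]\label{th:B}
Let $s\in\{0,1,-1\}$. If $s=-1$, assume that $k\geq1$ and $b_j<r$ for all $j$. Then $I_g^{(r,s)}(\mu;b)\geq0$. For $|\mu|\geq2$, the integral is positive if and only if
\begin{itemize}
\item $s=0$: \ $(r-b_j)_j$ fits in $K$ bins of capacity $r-1$;
\item $s=1$: \ $(r+1-b_j)_j$ fits in $K$ bins of capacity $r$;
\item $s=-1$: \ $(r-b_j)_j$ fits in $K$ bins of capacity $r$.
\end{itemize}
For $\mu=(1)$, one must also require $g=0$ when $s=0$, and that the free space left in each bin is even when $s=1$. The criterion for $s=-1$ is unchanged.
\end{main}

Behind this criterion are formulae for the integrals as sums of nonnegative terms indexed by the ways to fill the bins (Theorem~\ref{th:formula} and Proposition~\ref{prop:negformula}). The first of them applies whenever $s$ divides $r$ and each $b_j$ is smaller than $s$ or a multiple of $s$. It gives an exact criterion in that case too (Corollary~\ref{cor:div}).

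When the integral vanishes, we can tell exactly how much of the integrand vanishes.

\begin{main}[Section~\ref{sec:sharp}]\label{th:C}
Let $s\in\{0,1\}$ and $|\mu|\geq2$. The component of $\cA_g^{(r,s)}(\mu;b)$ of dimension $\delta$ is non-zero in homology. Hence the top degree of this class is exactly $3g-3+n+k-\delta$, both in the Chow ring and in cohomology.
\end{main}

Finally, the packing problem cannot be replaced by a simpler condition.

\begin{main}[Section~\ref{sec:final}]\label{th:D}
For each $s\in\{0,1,-1\}$, deciding whether an integral as in Theorem~\ref{th:B} is non-zero is NP-complete, with all integers written in unary. This remains true for $g=0$ and $n=1$.
\end{main}

\subsection{Comments}

For other values of $s$, outside the range of Corollary~\ref{cor:div}, we only obtain the sufficient condition of Theorem~\ref{th:A}. We make no claim for $s\leq-r$, or for negative $s$ when some $\tau_j$ is negative.

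The deformation method and the spectral curves of Section~\ref{sec:div} come from \cite{BDKLM,BKL}. Those works expand in the coefficients of the curve and write Hurwitz numbers as alternating sums of $\Omega$-integrals. We expand in flat coordinates, which inverts their formulae and removes all signs. Such coordinates are familiar from mirror symmetry and wall-crossing, see \cite{FLZ,Zho}. That double Hurwitz numbers determine all the integrals for $r=s$ was already observed in \cite{JPT}.

Theorem~\ref{th:A} uses the description of $\Omega$-classes through the space of sections of the universal root, see \cite{CH,BPV,MP}. The closest argument is that of M\"oller and Prado \cite[Section 2]{MP}. For roots of degree zero and large $r$, they show that boundary contributions are killed by the top power of the tautological class. We need a dimension count for arbitrary $r$ and arbitrary degree, and this is where packings appear. The complexity of a vanishing problem in Gromov--Witten theory was studied, for flag varieties, in \cite{PRX}.

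\subsection{Notation}\label{sec:not}

As in \cite{BKL}, $-\overline{\mu}$ is the tuple of residues of the $-\mu_i$ in $\{0,\ldots,r-1\}$. We write $|c|$ for the sum of the entries of a tuple and $|B|$ for the cardinality of a set. For variables $q_1,q_2,\ldots$ and a tuple $\nu$ we write $q_\nu=\prod_iq_{\nu_i}$. Chow groups have rational coefficients. For $s\neq0$ we use the constant
\[
\mathcal{C}=\Big(\frac{r}{s}\Big)^{2g-2+n+k}\,r^{K}\prod_{i=1}^n\frac{(\mu_i/r)^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!}.
\]

\section{Background on $\Omega$-classes and topological recursion}

\subsection{The $\Omega$-classes}

Let $a\in\ZZ^N$ with $|a|\equiv(2g-2+N)s$ modulo $r$. Consider the smooth proper stack of $r$-th roots of $\omega_{\log}^{\otimes s}(-\sum_ia_i\pp_i)$ on twisted stable curves \cite{Chi}. Call $\pi$ its universal curve, $\LL$ the universal root and $\epsilon$ the forgetful map to $\MM_{g,N}$. Then
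\[
\Omega^{(r,s)}_{g;a}=\epsilon_*\,c(-R\pi_*\LL).
\]
We use the following properties \cite{LPSZ,GLN}.
\begin{itemize}
\item[(i)] Replacing $a_i$ with $a_i+r$ multiplies the class by $1+\frac{a_i}{r}\psi_i$. In particular, the indices $0$ and $r$ give the same class. Moreover $\Omega^{(r,0)}=\Omega^{(r,r)}$.
\item[(ii)] For indices in $\{0,\ldots,r\}$, the pullback along a separating gluing map is $r$ times the product of the $\Omega$-classes of the two sides. The indices at the node are fixed by the congruence above.
\item[(iii)] For $0\leq s\leq r$, adding a point of index $s$ amounts to pulling back along the forgetful map.
\end{itemize}

\begin{lemma}\label{lem:legs}
The class $\cA_g^{(r,s)}(\mu;b)$ is a rational linear combination of the classes $\Omega^{(r,s)}_{g;-\mu',b}$ with $0<\mu_i'\leq\mu_i$ and $\mu_i'\equiv\mu_i$ modulo $r$. If all $\mu_i\leq r$, it equals $\Omega^{(r,s)}_{g;-\mu,b}$.
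\end{lemma}

\begin{proof}
By (i), lowering the $i$-th index from $-\overline{\mu}_i$ to $-\mu_i$ divides the class by $\prod_m(1-\frac{m}{r}\psi_i)$, where $0<m\leq\mu_i$ and $m\equiv\mu_i$ modulo $r$. Partial fractions write the inverse of this product as a combination of the $(1-\frac{m}{r}\psi_i)^{-1}$ with non-zero coefficients. This triangular system is invertible.
\end{proof}

\subsection{$\Omega$-integrals and topological recursion}

Our spectral curves have $x(z)=\ln z-R(z)$ with $R$ a polynomial, $y(z)$ a Laurent polynomial, and $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$. The zeros of $\dd x$ are assumed to be simple and distinct from those of $\dd y$. Topological recursion \cite{EO} gives correlators $\omega_{g,n}$; we follow the conventions of \cite[Section 2.2]{BKL}, so $\omega_{0,1}=y\,\dd x$. With $X_i=e^{x(z_i)}$, we define $H_{g,n}(\mu)$ as the coefficient of $\prod_i\dd(X_i^{\mu_i})$ in the expansion of $\omega_{g,n}$ at $z_i=0$. For $(g,n)=(0,2)$ we first subtract $\dd X_1\dd X_2/(X_1-X_2)^2$.

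\begin{theorem}[{\cite{LPSZ}, see \cite[Theorem 2.3]{BKL}}]\label{th:LPSZ}
Let $s\neq0$ and $2g-2+n>0$. For the curve $x=\ln z-z^r$, $y=z^s$ we have
\[
H_{g,n}(\mu)=\Big(\frac{r^{1+s/r}}{s}\Big)^{2g-2+n}\,r^{|\mu|/r}\prod_{i=1}^n\frac{(\mu_i/r)^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!}\int_{\MM_{g,n}}\frac{\Omega^{(r,s)}_{g;-\overline{\mu}}}{\prod_i\big(1-\frac{\mu_i}{r}\psi_i\big)}.
\]
\end{theorem}

\subsection{Hurwitz numbers with completed cycles}

For a partition $\lambda$, let $\mathbf{p}_m(\lambda)=\sum_i\big[(\lambda_i-i+\frac12)^m-(-i+\frac12)^m\big]$. Let $\mu\in\ZZ_{>0}^n$ and $\nu\in\ZZ_{>0}^\ell$ have the same sum, and let $\kappa\in\ZZ_{\geq0}^m$. The disconnected double Hurwitz number with completed cycles is
\[
\frac{1}{\prod_i\mu_i\prod_j\nu_j}\sum_{\lambda\vdash|\mu|}\chi^\lambda_\mu\,\chi^\lambda_\nu\prod_{i=1}^m\frac{\mathbf{p}_{\kappa_i+1}(\lambda)}{\kappa_i+1},
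\]
where $\chi^\lambda$ is an irreducible character of the symmetric group. We call $\Hur(\mu,\nu;\kappa)$ its connected part.

\begin{theorem}[\cite{BDKS}]\label{th:BDKS}
Let $P(y)=\sum_{j\geq0}p_jy^j$ and $Q(z)=\sum_{j\geq1}q_jz^j$ be polynomials. For the curve $x=\ln z-P(Q(z))$, $y=Q(z)$ and all $g\geq0$, $n\geq1$, we have
\[
H_{g,n}(\mu)=\sum_{\ell,m\geq0}\frac{1}{\ell!\,m!}\sum_{\substack{\nu\in\ZZ_{>0}^\ell,\ |\nu|=|\mu|\\ \kappa\in\ZZ_{\geq0}^m,\ |\kappa|=2g-2+n+\ell}}\Hur(\mu,\nu;\kappa)\,q_\nu\,p_\kappa.
\]
\end{theorem}

In \cite{BDKS} one has $p_0=0$. Turning on $p_0$ multiplies both sides by $e^{p_0|\mu|}$, since an entry $\kappa_i=0$ contributes a factor $|\mu|$.

\begin{lemma}\label{lem:hur}
Assume $|\kappa|=2g-2+n+\ell$ with $g\geq0$. If $|\mu|\geq2$, then $\Hur(\mu,\nu;\kappa)>0$. If $|\mu|=1$, it is positive when all $\kappa_i$ are even, and zero otherwise.
\end{lemma}

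\begin{proof}
The case $|\mu|=1$ is immediate from the definition. Let $|\mu|\geq2$; we may assume that all $\kappa_i$ are positive. If $\kappa$ is empty, then $n=\ell=1$ and the number is $1/|\mu|$. Otherwise put $\varsigma(z)=2\sinh(z/2)$. In terms of the power sums $\mathfrak{p}_a$, the operator with eigenvalue $\mathbf{p}_{c+1}(\lambda)/(c+1)!$ on the Schur function $s_\lambda$ is \cite{OP,SSZ}
\[
\sum_{i,o\geq1}\frac{1}{i!\,o!}\sum_{\substack{a\in\ZZ_{>0}^i,\ a'\in\ZZ_{>0}^o\\|a|=|a'|}}[z^{c+1}]\frac{\prod_j\varsigma(a_jz)\prod_j\varsigma(a'_jz)}{\varsigma(z)}\ \prod_j\frac{\mathfrak{p}_{a'_j}}{a'_j}\prod_j\frac{\partial}{\partial\mathfrak{p}_{a_j}}.
\]
The series $\varsigma(a_1z)/\varsigma(z)$ is even, with nonnegative coefficients and positive constant term. So the coefficient above is positive if $c+2-i-o\in2\ZZ_{\geq0}$, and zero otherwise. Therefore $\Hur(\mu,\nu;\kappa)$ is a sum of positive weights over connected graphs of the following kind. They have $m$ ordered vertices, incoming legs $\mu$ and outgoing legs $\nu$. The edges point forward and carry positive weights that balance at each vertex. The valence of the $i$-th vertex lies in $\kappa_i+2-2\ZZ_{\geq0}$.

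It suffices to exhibit one such graph. Join $\mu_1,\ldots,\mu_n$ one after the other into a single edge. Then, $g$ times, cut this edge into $1$ and $|\mu|-1$ and join it again. Finally cut off $\nu_1,\ldots,\nu_{\ell-1}$ one after the other. This graph has $|\kappa|$ trivalent vertices, and consecutive vertices are adjacent. Contract the first $\kappa_1$ vertices to a point, then the next $\kappa_2$, and so on. Each group is connected, so the $i$-th new vertex has valence $\kappa_i+2-2\gamma_i$, where $\gamma_i$ is the first Betti number of the group.
\end{proof}

\subsection{Flat deformations}

Consider an analytic family of spectral curves with $\deg R=r$, equal to $x=\ln z-z^r$, $y=z^s$ at $t=0$. Its parameters $t_a$ are indexed by a subset of $\{1,\ldots,r\}$. Let $w$ be the coordinate near $z=\infty$ defined by $x=\ln w-w^r$, with $w=z$ at $t=0$. We call the family \emph{flat} if
\begin{equation}\label{eq:flat}
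y=w^s-\sum_at_a\,w^{a-r}+O(w^{-r})\qquad(w\to\infty),
\end{equation}
and if each deformation $1$-form $\eta_a=(\partial_{t_a}y)\,\dd x-(\partial_{t_a}x)\,\dd y$ is polynomial in $z$.

\begin{lemma}\label{lem:flat}
For a flat family, $\partial_{t_{b_1}}\cdots\partial_{t_{b_k}}H_{g,n}(\mu)\big|_{t=0}=\mathcal{C}\cdot I_g^{(r,s)}(\mu;b)$.
\end{lemma}

\begin{proof}
Let $D_a$ be the $t_a$-derivative at fixed $x$, so that $\eta_a=D_a(y\,\dd x)$. By \eqref{eq:flat}, $\eta_a=\dd f_a+O(w^{-1})\dd w$ with $f_a=\frac{r}{a}w^a$. Being polynomial, $\eta_a$ is the differential of the polynomial part of $f_a$ in $z$. That is, $\eta_a(z)=-\Res_{z'=\infty}\omega_{0,2}(z,z')f_a(z')$. The variation formula of \cite[Theorem 5.1]{EO}, see also \cite[Section 2.5]{BKL}, then gives
\[
D_a\,\omega_{g,n}=-\Res_{z'=\infty}\omega_{g,n+1}(\,\cdot\,,z')f_a(z')
\]
for all $g\geq0$ and $n\geq1$. For $(g,n)=(0,2)$ this is Rauch's formula, which applies because the vector field $\partial_{t_a}x/\dd x$ is regular at $0$ and $\infty$. As $f_a$ depends only on $x$, iteration gives
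\[
D_{b_1}\cdots D_{b_k}\omega_{g,n}=(-1)^k\Res_{z_1'=\infty}\cdots\Res_{z_k'=\infty}\omega_{g,n+k}(\,\cdot\,,z_1',\ldots,z_k')\prod_jf_{b_j}(z_j').
\]
Set $t=0$. By Theorem~\ref{th:LPSZ}, in each variable $\omega_{g,n+k}$ is a finite combination of the differentials of
\[
\phi^a_m(z)=\sum_{i\geq0}\frac{(a+ri)^{i+m}}{i!}X^{a+ri}=\partial_x^m\Big(\frac{z^a}{1-rz^r}\Big),\qquad0\leq a<r,\quad m\geq0.
\]
Here $r^{a/r}\phi^a_m$ accompanies the index $r-a$ and the class $(\psi/r)^m$. At infinity, $\phi^a_0=-z^{a-r}/r+O(z^{a-2r})$ and $\phi^a_m=O(z^{a-2r})$ for $m\geq1$. Hence
\[
-\Res_{z=\infty}f_{b_j}\,\dd\phi^a_m=\Res_{z=\infty}\phi^a_m\,rz^{b_j-1}\dd z=\delta_{m,0}\,\delta_{a+b_j,r}.
\]
So the $j$-th residue inserts the index $b_j$ without $\psi$-class, together with the factor $\frac{r}{s}\,r^{\tau_j/r}$. The prefactors multiply to $\mathcal{C}$.
\end{proof}

\section{The space of sections}\label{sec:sections}

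\subsection{Setting}

In this section $s>-r$. We work on the stack of roots with indices $(-\mu,b)$ and call the marked points $\pp_1,\ldots,\pp_n,\qq_1,\ldots,\qq_k$. The root has degree $K-k$. The dimension of the stack therefore exceeds the rank of $-R\pi_*\LL$ by
\[
D=2g-2+n+K.
\]
Represent $R\pi_*\LL$ by a complex of vector bundles $E_0\to E_1$ with $E_0\neq0$. Let $Z\subset\mathbb{P}(E_0)$ be the zero locus of the induced section of $E_1(1)$. It parametrises roots together with a non-zero section $\sigma$ up to scale. It carries the class $\xi=c_1(\mathcal{O}(1))$ and the localised top Chern class $[Z]^{\mathrm{vir}}\in A_{D-1}(Z)$ of \cite[Section 14.1]{Ful}. Expanding the top Chern class of $E_1(1)$ and pushing forward gives, as in \cite[Proposition 2.2]{MP},
\begin{equation}\label{eq:segre}
\big[\Omega^{(r,s)}_{g;-\mu,b}\big]_{\dim j}=\text{pushforward of }\ \xi^{D-1-j}\cap[Z]^{\mathrm{vir}}\qquad(j<D).
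\end{equation}

Take a point of $Z$, with coarse curve $C$. Then $\varpi=\sigma^r$ is a section of $\omega_{\log}^{\otimes s}(\sum\mu_i\pp_i-\sum b_j\qq_j)$ on $C$. An irreducible component is a \emph{ghost} if $\varpi$ vanishes identically on it, and is \emph{live} otherwise.

On the normalisation $C_v$ of a live component we get a meromorphic $s$-differential $\varpi_v$. Let $g_v$ be the genus of $C_v$. Call a point of $C_v$ \emph{special} if it is marked, lies over a node, or is a zero of $\varpi$, and let $N_v$ be the number of special points. The \emph{logarithmic order} at a special point is the order of $\varpi_v$ plus $s$. These numbers add up to $s(2g_v-2+N_v)$. Since $\varpi$ is an $r$-th power, the logarithmic order lies in
\begin{equation}\label{eq:orders}
-\mu_i+r\ZZ_{\geq0}\ \text{ at }\pp_i,\qquad b_j+r\ZZ_{\geq0}\ \text{ at }\qq_j,\qquad s+r\ZZ_{>0}\ \text{ at an unmarked smooth zero}.
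\end{equation}
At a branch of a node it is nonnegative, and it is congruent modulo $r$ to the index of the root at that branch. The indices of the two branches are opposite modulo $r$.

A live component is \emph{exceptional} if $s\neq0$ and $\varpi_v$ is the $s$-th power of a holomorphic $1$-form. Let $\varepsilon$ be the number of exceptional components, and put
\[
e=\varepsilon+\sum_{v\text{ live}}(2g_v-2+N_v).
\]

\subsection{A dimension bound}

\begin{lemma}\label{lem:nil}
Let $V\subset Z$ be an integral closed substack, and compute $e$ at its generic point. Then $\xi^e\cap[V]=0$. If $s\neq0$ and the generic point has no ghost, then $\dim V\leq e-1$.
\end{lemma}

\begin{proof}
The gluing morphisms are finite. So there is a projective variety $T$, surjective and generically finite over $V$, over which the curve is glued from families of stable curves $C_v$ indexed by the components of the generic curve. The section $\varpi$ vanishes on the whole family $C_v$ when $v$ is generically a ghost. Hence the tuple $(\varpi_v)$, with $v$ generically live, is non-zero at every point of $T$.

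For each such $v$, consider the cone of sections of $\omega_{\log}^{\otimes s}(\sum\mu_i\pp_i-\sum b_j\qq_j)$ over the moduli space of the pointed curve $C_v$. If $s=0$ and $\varpi_v$ is generically a constant function, it is constant on every fibre, and we take instead the line $\mathbb{C}$ over a point. Let $Y$ be the projectivisation of the product of these cones. The tuple defines a morphism $T\to Y$ under which $\mathcal{O}(1)$ pulls back to $\mathcal{O}(r)$.

For $s\neq0$, the pairs $(C_v,\varpi_v)$ with prescribed orders at $N_v$ points form a stratum of $|s|$-differentials, after inverting $\varpi_v$ if $s<0$. Its components have dimension $2g_v-2+N_v$, or one more in the exceptional case \cite[Theorem 1.1]{BCGGM}. For $s=0$ and non-constant functions, the dimension is at most $2g_v-2+N_v$ by the Riemann--Hurwitz formula. A constant contributes $1\leq2g_v-2+N_v$.

Thus the image of $T$ has dimension at most $e-1$. On its projective coarse space, a multiple of $c_1(\mathcal{O}(1))$ is a difference of very ample classes, and any $e$ general very ample divisors have empty intersection. This gives $\xi^e\cap[V]=0$. If $s\neq0$ and there is no ghost, a point of $Y$ determines $C$, and determines $\varpi$ up to scale. It then determines the point of $Z$ up to finitely many choices, which gives the last claim.
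\end{proof}

\subsection{From sections to packings}

Fix a point of $Z$. A \emph{cluster} is a connected component of $\{\varpi=0\}\cup\{\qq_1,\ldots,\qq_k\}\subset C$. It is a smooth point of a live component, a node between two live branches, or a maximal connected union of ghosts. To a cluster $G$ we attach:
\begin{itemize}
\item its arithmetic genus $g_G$, taken to be $0$ if $G$ is a point;
\item the number $\ell_G\geq1$ of live branches meeting it, and the sum $\nu_G$ of their logarithmic orders;
\item the number $n_G$ of points $\pp_i\in G$, and the sum $\mu_G$ of the corresponding $\mu_i$;
\item the set $B_G=\{j\,:\,\qq_j\in G\}$.
\end{itemize}
By \eqref{eq:orders}, and because logarithmic orders are positive at nodes where $\varpi$ vanishes, we always have $\mu_G+\nu_G>0$. Define
\begin{equation}\label{eq:hG}
\chi_G=2g_G-2+n_G+\ell_G\geq-1,\qquad h_G=\frac{s\chi_G+\mu_G+\nu_G+\tau(B_G)}{r}.
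\end{equation}

\begin{lemma}\label{lem:clusters}
The $h_G$ are integers, and $h_G\geq1$ if $G$ is a point. Moreover
\[
\sum_Gh_G=K,\qquad e=2g-2+n-\sum_G\chi_G+\varepsilon.
\]
\end{lemma}

\begin{proof}
For a smooth point, the first claim follows from \eqref{eq:orders}. For a node, $\chi_G=0$ and $\nu_G$ is a positive multiple of $r$. For a union of ghosts, add up the congruences satisfied by the indices on its components. The internal nodes cancel and the other nodes contribute $-\nu_G$. We get $b(B_G)-\mu_G-\nu_G\equiv s(\chi_G+|B_G|)$ modulo $r$, which says that $h_G\in\ZZ$.

Smooth $C$ and remove the points $\pp_i$. The resulting surface can be cut along circles into one piece of Euler characteristic $2-2g_v-N_v$ for each live component, and one piece of Euler characteristic $-\chi_G$ for each cluster. Hence
\[
\sum_{v\text{ live}}(2g_v-2+N_v)=2g-2+n-\sum_G\chi_G,
\]
which is the formula for $e$. Multiplied by $s$, the left-hand side is the sum of all logarithmic orders. Outside the clusters, the order is $-\mu_i$ at $\pp_i$ and $0$ at nodes. So this sum equals $\sum_G(\mu_G+\nu_G)-|\mu|$, and $\sum_Gh_G=K$ follows from \eqref{eq:K}.
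\end{proof}

\begin{proposition}\label{prop:e}
If $s\geq0$, then $e\leq D-\delta$ at every point of $Z$.
\end{proposition}

\begin{proof}
For a union of ghosts we have $\chi_G+|B_G|>0$ by stability. Since $\tau_j\geq s$, this gives $h_G>0$. For every cluster,
\[
rh_G+s-\tau(B_G)=s(\chi_G+1)+\mu_G+\nu_G>0.
\]
Thus the pairs $(B_G,h_G)$ form a packing, and the number of clusters is at most $K-\delta$. By Lemma~\ref{lem:clusters} it remains to show that $\varepsilon\leq\sum_G(\chi_G+1)$.

We may assume $s>0$. Consider the connected bipartite graph whose vertices are the clusters and the connected components of their complement in $C$, with an edge for each live branch at a cluster. All logarithmic orders on an exceptional component are positive, so all its special points lie in clusters. It therefore gives a vertex of its own, which does not contain $\pp_1$. Choose a spanning tree rooted at the vertex containing $\pp_1$. Each exceptional component is then a child of a cluster. A cluster has at most $\ell_G-1$ children, or $\ell_G$ if it is the root, in which case $n_G\geq1$. Either way it has at most $\chi_G+1$ children.
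\end{proof}

\begin{proposition}\label{prop:eneg}
Let $-r<s<0$ and assume all $\tau_j\geq0$. Assume also that $k\geq1$ or $K<0$. Then $e\leq D$ at every point of $Z$. If $e=D$, there are exactly $K$ clusters, and each has $\chi_G=-1$ and $\tau(B_G)<r+s$.
\end{proposition}

\begin{proof}
All logarithmic orders on an exceptional component are now negative. So such a component has no node and no point $\qq_j$. It would be the whole curve, giving $k=0$ and $K=\sum_Gh_G\geq0$. Hence $\varepsilon=0$ and $D-e=\sum_G(\chi_G+h_G)$.

If $\chi_G\geq0$, then $r(\chi_G+h_G)=(r+s)\chi_G+\mu_G+\nu_G+\tau(B_G)$ is positive. If $\chi_G=-1$, then $rh_G=-s+\nu_G+\tau(B_G)$ is positive, so $\chi_G+h_G\geq0$. In case of equality, $h_G=1$ and $\tau(B_G)=r+s-\nu_G<r+s$.
\end{proof}

\subsection{Vanishing}

Lowering the $\mu_i$ by multiples of $r$ lowers $K$. Since empty bins can always be added, this cannot decrease $\delta$, nor make $\tau$ fit when it did not. By Lemma~\ref{lem:legs}, it is then enough to prove Theorem~\ref{th:A} for the class $\Omega^{(r,s)}_{g;-\mu,b}$.

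Let $s\geq0$ and $j<\delta$. We have $\delta\leq K-1\leq D$, so \eqref{eq:segre} applies. The exponent $D-1-j$ is at least $D-\delta$. By Lemma~\ref{lem:nil} and Proposition~\ref{prop:e}, this power of $\xi$ kills every cycle on $Z$.

Now let $-r<s<0$ with all $\tau_j\geq0$, and assume that $\tau$ does not fit in $K$ bins of capacity $r+s-1$. In particular $k\geq1$ or $K<0$. We first check that $D\geq1$. For $(g,n)\neq(0,1)$ this follows from $rD=(r+s)(2g-2+n)+|\mu|+|\tau|$. For $(g,n)=(0,1)$ we have $K\geq1$, and $K=1$ would give $|\tau|=r+s-|\mu|$, which fits. So $D=K-1\geq1$. Proposition~\ref{prop:eneg} gives $e\leq D-1$ everywhere, and \eqref{eq:segre} vanishes for $j=0$ by Lemma~\ref{lem:nil}. The proof of Theorem~\ref{th:A} is complete.

\section{The deformation in the divisible case}\label{sec:div}

\subsection{Setting}

We use Lagrange inversion in the following form. Let $E$ be a power series in $\theta^{-1}$ with non-zero constant term, and $u=\theta/E(\theta)$. For $m\geq1$, the expansion of $\theta^m$ at $u=\infty$ has coefficients
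\begin{equation}\label{eq:lagrange}
[u^j]\,\theta^m=\frac{m}{j}\,[\theta^{j-m}]\,E^j\quad(j\geq1),\qquad[u^0]\,\theta^m=m\,[\theta^{-m}]\ln E.
\end{equation}

Let $d,s\geq1$ and $r=ds$. Introduce $U(\zeta)=\sum_{c=1}^{s-1}u_c\zeta^{-c}$ and $V(\theta)=\sum_{c=1}^dv_c\theta^{-c}$. Let $Q(z)$ be the polynomial part of $\zeta^s$ in the variable $z=\zeta e^{-U(\zeta)}$. Let $P(y)$ be the polynomial part of $\theta^d$ in the variable $y=\theta(1-V(\theta))$. Both are monic, and $Q(0)=0$ by \eqref{eq:lagrange}. The same formula gives the derivatives of their coefficients at $u=v=0$: for $m\geq0$,
\begin{equation}\label{eq:coeffs}
\partial_{u_{c_1}}\cdots\partial_{u_{c_m}}q_j=s\,j^{m-1}\,\delta_{j+|c|,s},\qquad
\partial_{v_{c_1}}\cdots\partial_{v_{c_m}}p_j=d\,\frac{(j+m-1)!}{j!}\,\delta_{j+|c|,d}.
\end{equation}
We consider the family $x=\ln z-P(Q(z))$, $y=Q(z)$ for small $u$ and $v$.

\subsection{The deformation $1$-forms}

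\begin{lemma}\label{lem:isflat}
This family is flat in the parameters $t_{s-c}=u_c/d$ and $t_{s(d+1-c)}=v_c$.
\end{lemma}

\begin{proof}
Write a dot for the derivative of the coefficients with respect to a parameter. The deformation $1$-form is $\dot{Q}\,\dd z/z+\dot{P}(Q)\,\dd Q$, which is polynomial because $Q(0)=0$.

Now set $\zeta=y^{1/s}$ and $\theta=P(y)^{1/d}$ near infinity. They differ from the variables used to define $Q$ and $P$ by factors $1+O(\zeta^{-s-1})$ and $1+O(\theta^{-d-1})$. Therefore
\[
\ln(z/\zeta)=-U(\zeta)+O(\zeta^{-s-1}),\qquad y=\theta-\sum_cv_c\theta^{1-c}+O(\theta^{-d}).
\]
The definition of $w$ reads $\theta^d=w^r+\ln(z/w)$, where $\ln(z/w)=O(w^{-1})$. Hence
\[
\theta=w^s+\tfrac1d\,w^{s-r}\ln(z/w)+O(w^{-r}).
\]
It follows that $\zeta=w(1+O(w^{-s}))$, and so $\ln(z/w)=-U(w)+O(w^{-s})$. Substituting,
\[
y=w^s-\frac1d\sum_cu_c\,w^{s-c-r}-\sum_cv_c\,w^{s(1-c)}+O(w^{-r}),
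\]
which is \eqref{eq:flat}.
\end{proof}

\subsection{The Taylor series}

Assume that each $b_j$ is smaller than $s$ or a multiple of $s$. Let $J$ be the set of $j$ with $b_j<s$, and $J'$ its complement. Put
\[
c_j=s-b_j\quad(j\in J),\qquad c_j=d+1-\frac{b_j}{s}\quad(j\in J'),
\]
\[
L=\frac{|\mu|+c(J)}{s},\qquad M=\frac{2g-2+n+L+c(J')}{d}.
\]
From \eqref{eq:K} we get $K=M+|J|$, so $M$ and $L$ are integers.

\begin{theorem}\label{th:formula}
Under these assumptions,
\[
\mathcal{C}\cdot I_g^{(r,s)}(\mu;b)=\frac{d^K\,s^L}{L!\,M!}\sum_{\substack{B_1\sqcup\cdots\sqcup B_L=J\\B_1'\sqcup\cdots\sqcup B_M'=J'}}\Hur(\mu,\nu;\kappa)\prod_{i=1}^L\nu_i^{|B_i|-1}\prod_{i=1}^M\frac{(\kappa_i+|B_i'|-1)!}{\kappa_i!}.
\]
The sum runs over ordered decompositions into possibly empty sets such that all $\nu_i:=s-c(B_i)$ are positive and all $\kappa_i:=d-c(B_i')$ are nonnegative. The right-hand side is read as zero if $M<0$.
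\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:flat} and \ref{lem:isflat}, the left-hand side is $d^{|J|}\prod_{j\in J}\partial_{u_{c_j}}\prod_{j\in J'}\partial_{v_{c_j}}H_{g,n}(\mu)$ at $u=v=0$. Insert Theorem~\ref{th:BDKS}, distribute the derivatives among the factors of $q_\nu p_\kappa$, and use \eqref{eq:coeffs}. The constraint $|\nu|=|\mu|$ forces $\ell=L$. The constraint on $|\kappa|$ then forces $m=M$.
\end{proof}

\subsection{Positivity and vanishing}

By Lemma~\ref{lem:hur}, no cancellation can occur in this sum.

\begin{corollary}\label{cor:div}
Let $r=ds$, and assume that each $b_j$ is smaller than $s$ or a multiple of $s$. Then $I_g^{(r,s)}(\mu;b)\geq0$. For $|\mu|\geq2$, it is positive if and only if $(c_j)_{j\in J}$ fits in $L$ bins of capacity $s-1$ and $(c_j)_{j\in J'}$ fits in $M$ bins of capacity $d$. For $\mu=(1)$, the free space in each of the last $M$ bins must moreover be even.
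\end{corollary}

The assumption on $b$ is automatic for $s=1$ and for $s=r$. For $s=1$, the set $J$ is empty, $c=\tau$ and $M=K$. This is the case $s=1$ of Theorem~\ref{th:B}.

For $s=r$, we have $c_j=r-b_j$ on $J$, and $L$ is the number $K$ attached to $(r,0)$. The items in $J'$ have $b_j=r$ and $c_j=1$. They always fit in their bins of capacity $1$, because $M-|J'|=2g-2+n+L\geq0$. For $\mu=(1)$, the parity condition says $M=|J'|$, that is, $g=0$ and $L=1$. The equality $L=1$ already holds whenever the items in $J$ fit, since then $rL-1=c(J)\leq(r-1)L$. As $\Omega^{(r,r)}=\Omega^{(r,0)}$, we obtain the case $s=0$ of Theorem~\ref{th:B}.

\section{The deformation in the negative spin case}\label{sec:neg}

\subsection{Setting}

Let $s=-1$ and $r\geq2$. We consider the curves
\[
x=\ln z-P(z),\qquad y=1/z,\qquad P(z)=\sum_{j=2}^rp_jz^j.
\]
Here $y$ is a global coordinate, and the only simple pole of $\dd x$ is a pole of $\dd y$. In this situation the $x$--$y$ swap formula \cite[Proposition 3.1]{ABDKS} applies without logarithmic corrections. For $2g-2+n>0$, it expresses $\omega_{g,n}/\prod_i\dd y_i$ as a universal polynomial in the $(y_i-y_j)^{-1}$, the $(\partial_yx(z_i))^{-1}$ and the higher derivatives $\partial_y^mx(z_i)$.

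Since $\partial_yx=-z(1-zP'(z))$, it follows that $H_{g,n}(\mu)$ is obtained from a polynomial in $p_2,p_3,\ldots$ independent of $r$, by setting $p_j=0$ for $j>r$. The same is clear for $(g,n)=(0,1)$ and $(0,2)$. Rescaling $z$ shows that this polynomial has weight $|\mu|-(2g-2+n)$ when $p_j$ has weight $j$. For $\nu\in\ZZ_{\geq2}^\ell$ with $|\nu|=|\mu|-(2g-2+n)$, we set
\[
N_g(\mu,\nu)=(-1)^n\,\partial_{p_{\nu_1}}\cdots\partial_{p_{\nu_\ell}}H_{g,n}(\mu)\big|_{p=0}.
\]

\subsection{The Taylor series}

\begin{proposition}\label{prop:negformula}
For $k\geq1$ and $b\in\{1,\ldots,r-1\}^k$, we have
\[
|\mathcal{C}|\cdot I_g^{(r,-1)}(\mu;b)=\frac{r^K}{K!}\sum_{B_1\sqcup\cdots\sqcup B_K=\{1,\ldots,k\}}N_g(\mu,\nu)\prod_{i=1}^K\frac{(\nu_i-1)!}{(\nu_i-|B_i|)!},
\]
where $\nu_i=r-\tau(B_i)$. The sum runs over ordered decompositions into possibly empty sets with $\sum_{j\in B_i}(r-b_j)\leq r$. The right-hand side is read as zero if $K\leq0$.
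\end{proposition}

\begin{proof}
Let $V(\theta)=\sum_{c=0}^{r-2}v_c\theta^{-c}$ and $z=\theta/(1+V(\theta))$. Take $p_j=[z^j]\,\theta^r$ for $2\leq j\leq r$. Then $w^r=\theta^r+O(\theta)$, so
\[
y=w^{-1}+\sum_cv_c\,w^{-1-c}+O(w^{-r}).
\]
The deformation $1$-forms $-\dot{P}\,\dd z/z^2$ are polynomial. Thus the family is flat with $t_{r-1-c}=-v_c$. As $\mathcal{C}$ has sign $(-1)^{n+k}$, Lemma~\ref{lem:flat} identifies the left-hand side with $(-1)^n\prod_j\partial_{v_{\tau_j}}H_{g,n}(\mu)$ at $v=0$.

By \eqref{eq:lagrange}, the derivative $\prod_{j\in B}\partial_{v_{\tau_j}}p_m$ at $v=0$ equals $r\,(m-1)!/(m-|B|)!$ if $m=r-\tau(B)\geq|B|$, and vanishes otherwise. The inequality is equivalent to $\sum_{j\in B}(r-b_j)\leq r$, and it implies $m\geq2$. We conclude by distributing the derivatives among the factors of each monomial. The weight of $H_{g,n}(\mu)$ forces the number of factors to be $K$.
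\end{proof}

\subsection{Positivity and vanishing}

\begin{proposition}
If $\nu$ has length $k\geq1$, then $N_g(\mu,\nu)>0$.
\end{proposition}

\begin{proof}
For $(g,n,k)=(0,1,1)$, the identity $y=X^{-1}e^{-P(z)}$ gives $N_0(\mu,\mu+1)=1/\mu$. Otherwise choose $r>|\mu|+1$ and $b_j=\nu_j-1$. Then $K=k$ and $|b|<r$, so no two items can share a bin. By Proposition~\ref{prop:negformula}, $N_g(\mu,\nu)$ is a positive multiple of $I_g^{(r,-1)}(\mu;b)$. We have $D=2g-2+n+k\geq1$, so Lemma~\ref{lem:legs} and \eqref{eq:segre} give
\[
I_g^{(r,-1)}(\mu;b)=\int_{[Z]^{\mathrm{vir}}}\xi^{D-1}.
\]

A union of ghosts with $\chi_G=-1$ contains two points $\qq_i,\qq_j$ by stability, and $\tau_i+\tau_j\geq r-1$. So by Proposition~\ref{prop:eneg}, $e\leq D-1$ at any point of $Z$ with a ghost. By Lemma~\ref{lem:nil}, cycles supported on this closed locus contribute zero, and its open complement has dimension at most $D-1$. This is the expected dimension. Hence each component $W$ of the complement occurs in $[Z]^{\mathrm{vir}}$ with positive multiplicity \cite[Section 14.1]{Ful}, and the integral is a positive combination of the numbers $\int_{\overline{W}}\xi^{D-1}$.

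Suppose that $\varpi$ has logarithmic order $-m<0$ at $\pp_i$ at the generic point of a subvariety of $Z$. Its leading coefficient at $\pp_i$ then shows that $r\xi-m\psi_i$ is effective on that subvariety. Such an $i$ always exists, because the logarithmic orders on a live component have negative sum and can only be negative at the points $\pp_i$. Applying this to curves and using that $\psi_i$ is nef, we find that $\xi$ is nef. So every $W$ contributes nonnegatively.

Since all $\nu_j\geq2$, there is a smooth pointed curve carrying a $1$-form with divisor $\sum(\mu_i-1)\pp_i-\sum\nu_j\qq_j$ \cite{Boi}. The inverse of this form, with the trivial root, gives a point of some $W$. On $\overline{W}$ the difference of the nef classes $r\xi$ and $\mu_1\psi_1$ is effective, whence
\[
\int_{\overline{W}}(r\xi)^{D-1}\geq\int_{\overline{W}}(\mu_1\psi_1)^{D-1}.
\]
The root has degree zero, so $\overline{W}$ is generically finite over a subvariety of $\MM_{g,n+k}$ meeting the interior. By Keel's theorem \cite[Theorem 0.4]{Kee}, every subvariety on which the top power of $\psi_1$ vanishes lies in the boundary. The right-hand side is therefore positive.
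\end{proof}

All terms in Proposition~\ref{prop:negformula} are thus positive, which settles the remaining case of Theorem~\ref{th:B}.

\section{The exact degree}\label{sec:sharp}

Let $s\in\{0,1\}$. We will remove one unit of overflow at a time, by restricting to a boundary divisor on which some of the items move to a rational tail.

\subsection{Rational tails}

\begin{lemma}\label{lem:tail}
Let $h\geq2$, and let $B$ be a set of items with $\tau(B)<rh+s$ which does not fit in $h$ bins of capacity $r+s-1$. Then there is $S\subseteq B$ with $|S|\geq2$ such that $a:=\tau(S)-r-s$ lies in $\{1,\ldots,r-1\}$ and
\[
T_S:=\int_{\MM_{0,|S|+1}}\Omega^{(r,s)}_{0;a,(b_j)_{j\in S}}\neq0.
\]
\end{lemma}

\begin{proof}[Proof for $s=0$]
All sizes are at most $r-1$, so $B$ would fit in two bins if $\tau(B)\leq r$. We can therefore take $S\subseteq B$ minimal with $\tau(S)>r$. Then $|S|\geq2$, $\tau(S)<2r$, and all sizes in $S$ are positive. Add an item of index $a$ and size $r-a$. We obtain $N=|S|+1$ items with sizes in $\{1,\ldots,r-1\}$ and total size $2r$. Call $\beta$ the tuple of their indices.

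For $m\geq1$, apply Theorem~\ref{th:formula} to $I_0^{(r,r)}(rm;\beta)$. Here $L=m+2$ and $M=m+1$. By Hurwitz's formula, see \cite{GJV}, the Hurwitz numbers that occur all equal $(m+1)!\,(rm)^m$. Grouping the terms by their non-empty bins gives
\[
r\,I_0^{(r,r)}(rm;\beta)=\sum_{\mathcal{P}}m(m-1)\cdots(m-|\mathcal{P}|+3)\prod_{F\in\mathcal{P}}\Big(1-\frac{\tau(F)}{r}\Big)^{|F|-1}.
\]
The sum runs over the set partitions $\mathcal{P}$ of the $N$ items whose blocks $F$ have size $\tau(F)<r$, so $|\mathcal{P}|\geq3$. Both sides are polynomials in $m$. We compare their linear coefficients, using property (iii) and the dilaton equation on the left:
\[
(N-2)\,r\,T_S=\sum_{\mathcal{P}}(-1)^{|\mathcal{P}|+1}(|\mathcal{P}|-3)!\prod_{F\in\mathcal{P}}\Big(1-\frac{\tau(F)}{r}\Big)^{|F|-1}.
\]
The weights $\tau_j/r$ lie in $(0,1)$ and add up to $2$. By McMullen's formula \cite[Theorem 1.2]{McM}, the right-hand side is a non-zero constant times the volume of $\mathcal{M}_{0,N}$ for the complex hyperbolic metric of Deligne--Mostow and Thurston with these weights. So $T_S\neq0$. (For $N=3$ we simply have $T_S=1/r$.)
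\end{proof}

\begin{proof}[Proof for $s=1$]
Put $x_j=\tau_j-1\in\{0,\ldots,r-1\}$. We claim that $x(B)\geq r$. Suppose not, and add items of size $1$ until the total size is $rh$. There are now more than $r$ items. Among any $r$ of them, some non-empty subset has total size divisible by $r$. This size is at most $r+x(B)<2r$, so the subset fills one bin exactly. Removing it and repeating fills $h$ bins, a contradiction.

Take $S\subseteq B$ minimal with $x(S)\geq r$. Then $|S|\geq2$ and $x_j\geq1$ on $S$. For $j\in S$, removing an element other than $j$ shows that $x_j+|S|-2\leq r-1$. Removing $j$ shows that $x(S)\leq r-1+x_j$. Together these give
\begin{equation}\label{eq:triangle}
0\leq\tau_j-2\leq r-|S|\quad(j\in S),\qquad r+|S|\leq\tau(S)\leq2r.
\end{equation}
In particular $1\leq a\leq r-1$. Add an item of index $a$ and size $\tau_0=2r+2-\tau(S)$. By \eqref{eq:triangle}, it also satisfies $0\leq\tau_0-2\leq r-|S|$.

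All $|S|+1$ indices lie in $\{1,\ldots,r-1\}$ and the genus is zero. Hence $-R\pi_*\LL$ is a vector bundle, of rank $|S|-2$, and $T_S$ is a non-zero multiple of the integral of Witten's $r$-spin class. By \cite[Theorem 2]{PPZ}, this integral is
\[
\frac{(|S|-2)!}{r^{|S|-2}}\,\dim\Big[\bigotimes_{j\in S\cup\{0\}}\mathrm{Sym}^{\tau_j-2}(\mathbb{C}^2)\Big]^{\mathfrak{sl}_2}.
\]
The highest weights $\tau_j-2$ add up to $2(r-|S|)$, and none exceeds half of this sum. By the Clebsch--Gordan rule, the space of invariants is non-zero.
\end{proof}

\subsection{Induction on the overflow}

Let $|\mu|\geq2$ and write $\cA=\cA_g^{(r,s)}(\mu;b)$. By Theorem~\ref{th:A}, it suffices to show that $\cA$ is non-zero in homology in some dimension at most $\delta$. For $\delta=0$ this is Theorem~\ref{th:B}.

Let $\delta\geq1$. A packing of overflow $\delta$ contains a pair $(B,h)$ with $h\geq2$. By minimality of $\delta$, the set $B$ does not fit in $h$ bins of capacity $r+s-1$. Take $S$ and $a$ as in Lemma~\ref{lem:tail}.

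If $(g,n)=(0,1)$ and $S=\{1,\ldots,k\}$, then $\int(1-\frac{\mu_1}{r}\psi_1)\,\cA=T_S\neq0$. So $\cA$ is non-zero in dimension $0$ or $1$, as required.

Otherwise, let $b'$ be obtained from $b$ by replacing the entries indexed by $S$ with the single entry $r-a$, and let $k'=k-|S|+1$. The new item has size $\tau(S)-r$, so $K$ decreases by one. Merging the items of $S$ inside $B$ and lowering $h$ by one gives a packing for $b'$ of overflow $\delta-1$. By induction, $\cA'=\cA_g^{(r,s)}(\mu;b')$ is non-zero in some dimension $j\leq\delta-1$.

Pull $\cA$ back along the gluing map $\MM_{g,n+k'}\times\MM_{0,|S|+1}\to\MM_{g,n+k}$ and push it forward to the first factor. By property (ii), the result is $r\,T_S\,\cA'$. This operation lowers dimensions by one, so $\cA$ is non-zero in dimension $j+1\leq\delta$. Theorem~\ref{th:C} follows.

\section{Vanishing of single $\Omega$-integrals: comparison and complexity}\label{sec:final}

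\subsection{Earlier vanishing theorems}

A packing problem has two obvious obstructions. The first is that no two items can share a bin, while there are more items than bins. The second is that the total size exceeds the total capacity. For $s=0$ we have $K=k+(|\mu|-|b|)/r$, and the two obstructions read
\[
\Big(\max_{i\neq j}(b_i+b_j)\leq r\ \text{ and }\ |\mu|<|b|\Big),\qquad\text{respectively}\qquad|\mu|-k-\frac{|\mu|-|b|}{r}<0.
\]
These are exactly the two conditions of \cite[Theorem 2]{JPT}: boundedness with negativity, and strong negativity.

The single-integral statement in \cite[Theorem A]{BKL} is the first obstruction for the items in $J$ in Corollary~\ref{cor:div}. Those in \cite[Theorems B and C]{BKL} correspond to the first obstruction in Theorem~\ref{th:A}, namely $K<k$ and $\tau_i+\tau_j\geq r+s$ for all $i\neq j$.\footnote{The inequalities printed in the preprint \cite{BKL} are weaker and appear to contain misprints. They allow $(r,s;\mu;b)=(4,1;1;3,3)$ and $(3,2;2;2,2)$ in genus zero, where the integral over $\MM_{0,3}$ is $1/r$.}

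The experiments in \cite[Section 6]{BKL} suggested that $I_g^{(r,0)}(1;b)$ vanishes for all $b$. Theorem~\ref{th:B} proves this for $g\geq1$. In genus zero, the exceptions are the tuples with $\sum_j(r-b_j)=r-1$.

It also shows why the sum of the indices and the largest sum of two of them cannot decide the vanishing. For every $g\geq0$,
\[
I_g^{(7,0)}(2;3,3,4,6)=0,\qquad I_g^{(7,0)}(2;3,3,5,5)>0.
\]
Indeed $(4,4,2,2)$ fits in two bins of capacity $6$, while $(4,4,3,1)$ does not. Neither of the obvious obstructions applies here.

\subsection{Complexity}

By Theorem~\ref{th:B}, a way to fill the bins certifies non-vanishing and can be checked in polynomial time. So the problem lies in NP.

An instance of \textsc{3-Partition} consists of integers $m\geq2$, $C$ and $c_1,\ldots,c_{3m}$ with $C/4<c_j<C/2$ and $|c|=mC$. It asks whether $c$ fits in $m$ bins of capacity $C$. This problem is NP-complete even in unary \cite{GJ}. Take $g=0$, $n=1$ and
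\[
\begin{array}{llll}
s=0:&r=C+1,&b_j=r-c_j,&\mu=(m);\\[2pt]
s=1:&r=2C+1,&b_j=r+1-2c_j,&\mu=(m+1);\\[2pt]
s=-1:&r=C,&b_j=r-c_j,&\mu=(3m-1).
\end{array}
\]
In each case $K=m$. By Theorem~\ref{th:B}, the integral is non-zero exactly when the instance has a solution. This establishes Theorem~\ref{th:D}. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of vanishing conditions that can be certified in polynomial time accounts for all vanishing $\Omega$-integrals.

\end{document}
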